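\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,longtable}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Biq}{\mathrm{Biq}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\gen}[1]{\langle #1\rangle}

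\begin{document}

\title[Full Automorphism Groups of Quartic del Pezzo Surfaces]{Full Automorphism Groups of Quartic del Pezzo Surfaces over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field. We determine which subgroups of the Weyl group $W(\mathsf{D}_5)$ are the full automorphism group of a quartic del Pezzo surface over $k$. Forty conjugacy classes arise as $k$ varies, and for each one we give a necessary and sufficient condition on $k$. Every group that occurs over $k$ occurs for a surface with a $k$-point, and we decide when the surface can be taken to be $k$-rational or stably $k$-rational.
\end{abstract}

\maketitle

\section{Introduction}

Which groups are \emph{equal} to $\Aut(X)$ for some smooth quartic del Pezzo surface $X$ over a prescribed field $k$? We answer this question with no hypothesis on $k$. The field may have any characteristic, and it may be finite or imperfect.

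Over algebraically closed fields, the answer is in the work of I.~Dolgachev and V.~Iskovskikh \cite{DI09} in characteristic zero, and of I.~Dolgachev and A.~Duncan \cite{DD19} in general. For $\mathbb{R}$-rational surfaces the groups were studied by M.~Robayo \cite{Rob16}, E.~Yasinsky \cite{Yas22} and A.~Boitrel \cite{Boi26}. The corresponding problem in degree five was solved by A.~Zaitsev \cite{Zai23} and A.~Boitrel \cite{Boi23}.

The closest earlier result is due to J.~M.~Smith \cite{Smi23}. The action on the 16 lines embeds $\Aut(X)$ in $W=W(\mathsf{D}_5)$, up to conjugacy. For $k$ of characteristic zero, Smith finds the collection $\mathcal{M}_k$ of classes of subgroups of $W$ that are \emph{contained} in some $\Aut(X)$, and he notes that this does not classify the full groups. We determine the collection $\mathcal{A}_k$ of classes that are equal to some $\Aut(X)$. Since $\mathcal{M}_k$ is obtained from $\mathcal{A}_k$ by passing to subgroups, this both refines Smith's theorem and extends it to all fields.

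Write $W=A\rtimes S_5$, where $A\cong C_2^4$ is generated by commuting involutions $c_1,\dots,c_5$ with product $1$, permuted by $S_5$. Put $c_I=\prod_{j\in I}c_j$. For a partition $\pi$ of $\{1,\dots,5\}$, let $A_\pi$ be the subgroup generated by the $c_I$ with $I$ a block of $\pi$. Set
\[
s=(12)(34),\quad s'=(13)(24),\quad r=(1324),\quad t=(123),\quad u=(12)(45),\quad f=(12345).
\]
Let $p\geq0$ be the characteristic of $k$, and let $q=|k|$, with $q=\infty$ for infinite fields. We write $i\in k$, $\epsilon_3\in k$ or $\phi\in k$ when $k$ contains, respectively, a primitive fourth root of unity, a primitive cube root of unity, or a root of $x^2-x-1$. We write $\epsilon_3\notin k$ when $x^2+x+1$ is irreducible over $k$. Thus neither $\epsilon_3\in k$ nor $\epsilon_3\notin k$ holds if $p=3$. We also name the following conditions.
\begin{itemize}
\item[-] $\Sep_n$: $k$ has a separable field extension of degree $n$.
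\item[-] $\Cyc_n$: $k$ has a cyclic extension of degree $n$.
\item[-] $\Biq$: $k$ has a Galois extension with group $C_2^2$.
\item[-] $\Tow$: $k$ has a separable quartic extension with a quadratic subextension.
\item[-] $\Dih$: $k(\epsilon_3)$ has a separable quadratic extension that is not normal over $k$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $G_n\subseteq W$ be generated by $A_\pi$ and the further generators in row $n$ of Table~\ref{table:main}. The groups $G_1,\dots,G_{40}$ are pairwise non-conjugate. For any field $k$, the collection $\mathcal{A}_k$ consists exactly of those $G_n$ for which $k$ satisfies all the conditions in row $n$.
\end{thm}

{\small
\renewcommand{\arraystretch}{1.12}
\begin{longtable}{|c|c|c|c|l|}
\caption{Full automorphism groups.\label{table:main}}\\
\hline
$n$ & $\pi$ & \textbf{Generators} & \textbf{Group} & \textbf{Conditions on} $k$\\ \hline
\endfirsthead
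\hline
$n$ & $\pi$ & \textbf{Generators} & \textbf{Group} & \textbf{Conditions on} $k$\\ \hline
\endhead
\hline
\endfoot
1 & $12345$ & & $1$ & $\Sep_5$\\
2 & $1234|5$ & & $C_2$ & $\Sep_4$\\
3 & $123|45$ & & $C_2$ & $\Sep_2$; $\Sep_3$; $q\geq3$\\
4 & $123|4|5$ & & $C_2^2$ & $\Sep_3$\\
5 & $12|34|5$ & & $C_2^2$ & $\Sep_2$; $q\geq3$\\
6 & $12|3|4|5$ & & $C_2^3$ & $\Sep_2$; $q\geq3$\\
7 & $1|2|3|4|5$ & & $C_2^4$ & $q\geq7$\\ \hline
8 & $1234|5$ & $s$ & $C_2^2$ & $\Tow$\\
9 & $1234|5$ & $c_{13}s$ & $C_4$ & $\Tow$\\
10 & $13|24|5$ & $s$ & $D_4$ & $\Sep_2$; $\Biq$ if $p=2$\\
11 & $12|34|5$ & $s$ & $C_2^3$ & $\Sep_2$; $q\geq7$; $\Biq$ if $p=2$\\
12 & $12|34|5$ & $c_1s$ & $C_2\times C_4$ & $\Cyc_4$; $q\geq4$\\
13 & $12|34|5$ & $c_{13}s$ & $C_2\times C_4$ & $\Cyc_4$; $q\geq7$; $\Biq$ if $p=2$\\
14 & $12|3|4|5$ & $s$ & $C_2\times D_4$ & $\Sep_2$\\
15 & $12|3|4|5$ & $c_1s$ & $C_2^2\rtimes C_4$ & $\Cyc_4$\\
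16 & $1|2|3|4|5$ & $s$ & $C_2^4\rtimes C_2$ & $q\geq5$; $\Sep_2$ if $p=2$\\ \hline
17 & $1234|5$ & $r$ & $C_2\times C_4$ & $i\in k$; $\Sep_2$\\
18 & $1234|5$ & $c_1r$ & $C_8$ & $i\in k$; $\Sep_2$\\
19 & $12|34|5$ & $r$ & $C_2^2\rtimes C_4$ & $i\in k$; $\Sep_2$\\
20 & $12|34|5$ & $c_1r$ & $C_8\rtimes C_2$ & $i\in k$; $\Sep_2$\\
21 & $1|2|3|4|5$ & $r$ & $C_2^4\rtimes C_4$ & $i\in k$; $\Sep_2$ if $p=5$\\ \hline
22 & $1234|5$ & $s,\ s'$ & $C_2^3$ & $p=2$; $\Biq$\\
23 & $1234|5$ & $c_{13}s,\ s'$ & $C_2\times C_4$ & $p=2$; $\Biq$\\
24 & $1234|5$ & $c_{13}s,\ c_{13}s'$ & $D_4$ & $p=2$; $\Biq$\\
25 & $1234|5$ & $c_{13}s,\ c_{14}s'$ & $Q_8$ & $p=2$; $\Biq$\\
26 & $12|34|5$ & $s,\ s'$ & $C_2\times D_4$ & $p=2$; $\Sep_2$; $q\geq4$\\
27 & $12|34|5$ & $c_{13}s,\ s'$ & $C_4\circ D_4$ & $p=2$; $\Sep_2$; $q\geq4$\\
28 & $1|2|3|4|5$ & $s,\ s'$ & $C_2^4\rtimes C_2^2$ & $p=2$; $q\geq8$\\ \hline
29 & $123|45$ & $t$ & $C_6$ & $\epsilon_3\notin k$; $\Cyc_3$\\
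30 & $123|4|5$ & $t$ & $C_2\times C_6$ & $\epsilon_3\in k$; $\Cyc_3$\\
31 & $1|2|3|45$ & $t$ & $C_2\times\Alt_4$ & $\epsilon_3\notin k$; $\Dih$\\
32 & $1|2|3|4|5$ & $t$ & $C_2^4\rtimes C_3$ & $\epsilon_3\in k$; $\Sep_2$; $\Biq$ if $p=2$\\
33 & $1|2|3|45$ & $t,\ u$ & $C_2\times S_4$ & $\epsilon_3\notin k$\\
34 & $1|2|3|45$ & $t,\ c_4u$ & $\Alt_4\rtimes C_4$ & $\epsilon_3\notin k$; $x^2+y^2=-3$ is soluble\\
35 & $1|2|3|4|5$ & $t,\ u$ & $C_2^4\rtimes S_3$ & $\epsilon_3\in k$; $\Sep_2$ if $p=2$\\
36 & $1|2|3|4|5$ & $t,\ s$ & $C_2^4\rtimes\Alt_4$ & $p=2$; $\epsilon_3\in k$; $\Sep_2$\\ \hline
37 & $12345$ & $f$ & $C_5$ & $\phi\in k$; $\Cyc_5$\\
38 & $1|2|3|4|5$ & $f,\ (25)(34)$ & $C_2^4\rtimes D_5$ & $\phi\in k$; $p\neq2,5$\\
39 & $1|2|3|4|5$ & $f,\ (2354)$ & $C_2^4\rtimes F_{20}$ & $p=5$\\
40 & $1|2|3|4|5$ & $f,\ t$ & $C_2^4\rtimes\Alt_5$ & $p=2$; $\epsilon_3\in k$\\
\end{longtable}}

\begin{remark}
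Over $\mathbb{Q}$ there are nineteen classes, in rows 1--16, 29, 31 and 33. Over $\mathbb{R}$ there are nine, in rows 5, 6, 7, 10, 11, 14, 16, 33 and 38. The real groups have the same kernels and images in $S_5$, as abstract groups, as those in \cite{Boi26}. These two abstract groups do not separate $G_{10}$ from $G_{11}$.
\end{remark}

Passing to subgroups gives the following statement, which for $p=0$ is the main theorem of \cite{Smi23}. There $G_{33}$ and $G_{34}$ are called $C_2^3\rtimes S_3$ and $C_2^3\cdot S_3$.

\begin{cor}\label{cor:Mk}
If $q\geq4$, then $\mathcal{M}_k$ consists of the subgroups of those groups below whose condition holds.
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$G_{16}$ & none & $G_{35}$ & $\epsilon_3\in k$\\
$G_{21}$ & $i\in k$ & $G_{38}$ & $\phi\in k$\\
$G_{28}$ & $p=2$ & $G_{39}$ & $p=5$\\
$G_{33}$ & $p\neq3$ & $G_{40}$ & $\F_4\subseteq k$\\
$G_{34}$ & $p\neq3$ and $x^2+y^2=-3$ is soluble & &\\
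\hline
\end{tabular}
\end{center}
The maximal classes are $G_{33},G_{34}$ over $\F_2$, and $G_{10},G_{14},G_{15}$ over $\F_3$.
\end{cor}

For applications to the plane Cremona group one needs the surface to be $k$-rational. This is the subject of the second theorem.

\begin{thm}\label{thm:rat}
Let $k$ be any field and let $G_n\in\mathcal{A}_k$. Then $G_n$ is the full automorphism group of a quartic del Pezzo surface with a $k$-point. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $G_n$ is the full automorphism group of a $k$-rational quartic del Pezzo surface;
\item[(ii)] $G_n$ is the full automorphism group of a stably $k$-rational quartic del Pezzo surface;
\item[(iii)] $n\notin\{9,13,18,20,23,24,25,27,31,32,34,36\}$ and $(n,p)\neq(10,2),(21,5)$.
\end{itemize}
\end{thm}

Section 2 expresses $\Aut(X)$ as a centralizer in $W$. Section 3 treats the groups of order divisible by 3 or 5, and Section 4 treats the 2-groups. Section 5 supplies the additional arguments needed over finite fields and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:Mk}. Section 6 gives equations for surfaces with rational points, and Section 7 proves Theorem~\ref{thm:rat}.

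\section{Preliminaries}

Fix a separable closure $k^s$ of $k$. Put $\Gamma=\Gal(k^s/k)$ and $\overline{X}=X\times_kk^s$. Homomorphisms from $\Gamma$ are always continuous.

\subsection{Group theoretic notation}
The dihedral group $D_n$ has order $2n$, the group $\Alt_n$ is alternating, $Q_8$ is the quaternion group, $F_{20}$ is the affine group of $\F_5$, and $\circ$ denotes a central product. A bar over an element or subgroup of $W$ denotes its image in $S_5$. We let $V=\gen{s,s'}$, and we let $Z=\gen{(12),s'}$ be the centralizer of $s$ in $S_5$.

The centralizer $A\rtimes S_4$ of $c_5$ is the group of signed permutations of the eight symbols $\pm1,\dots,\pm4$. Here $c_j$ changes the sign of $j$ for $j\leq4$, and $c_5$ changes all signs. The elements
\[ g_1=c_1(12),\qquad g_2=c_3(34) \]
are disjoint 4-cycles on the symbols. We have $c_1s=g_1(34)$ and $c_{25}(12)=g_1c_{34}$. The element $c_{13}s=g_1g_2=(c_1r)^2$ has square $c_5$, so its centralizer in $W$ is
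\begin{equation}\label{eq:wreath}
\gen{g_1,g_2}\rtimes\gen{s'}\cong C_4\wr C_2.
\end{equation}

\subsection{The 16 lines and descent}
Let $U$ be the set of ordered 5-tuples $P$ of distinct points of $\PP^1(k^s)$, modulo $\PGL_2(k^s)$. The group $S_5$ acts on $U$ by $(\sigma P)_{\sigma(j)}=P_j$, commuting with $\Gamma$. We denote the stabilizer of $m\in U$ in $S_5$ by $H_m$.

Let $X_P$ be the blow-up of $\PP^2_{k^s}$ at the Veronese images of the $P_j$. Its lines are the exceptional curves $E_j$, the transforms $L_{jl}$ of the chords, and the transform $C$ of the conic. The group $W$ is the symmetry group of this configuration. Its subgroup $S_5$ permutes the indices, while $A$ acts simply transitively, with $E_j=c_jC$ and $L_{jl}=c_{jl}C$. Two distinct lines meet exactly when some $c_j$ exchanges them. Del Pezzo surfaces split over $k^s$ (see \cite{Coo88}, \cite[Section 2]{ST25}), so for every quartic del Pezzo surface $X$ over $k$ we have $\overline{X}\cong X_P$ for some $P$.

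\begin{definition}
A point $m\in U$ and a homomorphism $\rho:\Gamma\to W$ are \textbf{compatible} if $\bar\rho(\gamma)\cdot\gamma(m)=m$ for all $\gamma\in\Gamma$.
\end{definition}

The next statement is a reformulation of A.~Skorobogatov's classification \cite{Sko10}, which C.~Shramov and A.~Trepalin \cite{ST25} extended to all fields.

\begin{prop}\label{prop:descent}
A compatible pair defines a quartic del Pezzo surface $X(m,\rho)$ over $k$ on whose lines $\Gamma$ acts through $\rho$. Every quartic del Pezzo surface over $k$ arises in this way. The group $\Aut(X(m,\rho))$ is the centralizer of $\rho(\Gamma)$ in $A\rtimes H_m$.
\end{prop}

\begin{proof}
An isomorphism $X_P\to X_{P'}$ is determined by the element $w\in W$ that it induces on the lines. We claim that $w$ occurs if and only if $\bar w[P]=[P']$. For $w\in S_5$ this is clear, since the isomorphism must come from a projectivity preserving the conic. Next, put the five points at the coordinate points, $(1:1:1)$ and $(a:b:c)$. The involution $(x:y:z)\mapsto(a/x:b/y:c/z)$ lifts to an automorphism of $X_P$ inducing $c_{45}$. The $c_{jl}$ generate $A$, so all of $A$ acts on $X_P$. The claim follows.

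Hence the $\gamma$-semilinear automorphisms of $X_P$ correspond bijectively to the $w\in W$ with $\bar w\cdot\gamma[P]=[P]$. Galois descent data on $X_P$ are therefore the same as homomorphisms compatible with $[P]$, and they are effective because $X_P$ is projective. The automorphisms defined over $k$ are those that commute with the descent datum.
\end{proof}

For $X=X(m,\rho)$ we always write
\[ \Lambda=\rho(\Gamma),\qquad G=\Aut(X),\qquad B=\overline{G}, \]
and we let $\pi$ be the partition into $\overline\Lambda$-orbits. Then $B\subseteq H_m$, and $B$ centralizes $\overline\Lambda$. No permutation of five letters carries a subset to its complement, so $G\cap A=A_\pi$. Note that $A_\pi$ determines $\pi$. Replacing $(m,\rho)$ by $(\bar wm,w\rho w^{-1})$ does not change $X$, so we may replace $G$ by any conjugate. We call $X$ \textbf{quasi-split} if it contains a line defined over $k$, as happens when $\Lambda\subseteq S_5$.

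\subsection{Symmetries of five points}
The stabilizers $H_m$ are known \cite[Theorem 3.1]{DD19}. We also need coordinates for the points that they fix.

\begin{lem}\label{lem:H}
\leavevmode
\begin{itemize}
\item[(i)] No $H_m$ contains a transposition.
\item[(ii)] If $P_5=\infty$, then $s\in H_m$ if and only if $P_1+P_2=P_3+P_4$. In that case $V\subseteq H_m$ if and only if $p=2$.
\item[(iii)] The points fixed by $r$, $t$ and $f$, and their stabilizers, are as follows.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$r$ & $(1,-1,\zeta,-\zeta,\infty)$, $\zeta$ of order $4$ & $\gen{r}$, but $F_{20}$ if $p=5$\\
$t$ & $(0,1,\infty,-\omega,-\omega^2)$, $\omega$ of order $3$ & $\gen{t,u}$, but $\Alt_5$ if $p=2$\\
$f$ & $(\infty,0,1,\phi,\phi+1)$, $\phi^2=\phi+1$ & $D_5$, but $\Alt_5$ if $p=2$, $F_{20}$ if $p=5$\\
\hline
\end{tabular}
\end{center}
\item[(iv)] Outside the $S_5$-orbits of these points, $H_m$ is trivial or conjugate to $\gen{s}$ if $p\neq2$, and trivial or conjugate to $V$ if $p=2$.
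\end{itemize}
\end{lem}

\begin{proof}
A projectivity of $\PP^1$ with three fixed points is trivial, which gives (i). The involutions fixing $\infty$ have the form $z\mapsto c-z$, which gives the first part of (ii). The resulting equations for $s$ and $s'$ differ by $2(P_2-P_3)$, which gives the second part.

After normalizing three of the points, the projectivities inducing $r$, $t$ and $f$ are $\zeta z$, $1/(1-z)$ and $a/(a-z)$. In the last case $P_4=a/(a-1)$ and $P_5=a$, and $P_4$ maps to $P_5$ exactly when $a^2-3a+1=0$. This gives the listed points. The maps $1-z$ and $\phi+1-z$ show that the second and third are also fixed by $u$ and $(25)(34)$, respectively.

Up to conjugacy, the subgroups of $S_5$ without transpositions are
\[ 1,\ \gen{s},\ \gen{r},\ V,\ \gen{t},\ \gen{t,u},\ \Alt_4,\ \gen{f},\ D_5,\ F_{20},\ \Alt_5. \]
By (ii), $\Alt_4$ and $\Alt_5$ require $p=2$. The group $F_{20}$ requires $p=5$, because a semisimple element of order 5 in $\PGL_2$ is not conjugate to its square. If $p=2$, the second and third configurations are $\PP^1(\F_4)$, with group $\PGL_2(\F_4)\cong\Alt_5$. If $p=5$, the first and third are complements of a point in $\PP^1(\F_5)$, with group $F_{20}$. This proves (iii) and (iv).
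\end{proof}

\begin{lem}\label{lem:generic}
Let $k$ be infinite. Every $\rho:\Gamma\to W$ is compatible with some $m$ having $H_m=1$. If $\overline\Lambda\subseteq Z$, then $\rho$ is also compatible with some $m$ having $H_m=\gen{s}$ if $p\neq2$, and $H_m=V$ if $p=2$.
\end{lem}

\begin{proof}
Let $\Gamma$ act semilinearly on $(k^s)^5$ by $P\mapsto\bar\rho(\gamma)\gamma(P)$. By Hilbert's Theorem 90 the invariant vectors form a $k$-structure, so they are Zariski dense. Each invariant vector with distinct coordinates defines a compatible $m$, and $H_m=1$ on a non-empty open set by Lemma~\ref{lem:H}. For the second statement, take $P_5=\infty$ and argue in the same way with the $Z$-stable hyperplane $P_1+P_2=P_3+P_4$ of $(k^s)^4$.
\end{proof}

\subsection{Field extensions}
We use two classical facts.
\begin{itemize}
\item[(F1)] If $p\neq2$, a quadratic extension $k(\sqrt d)$ lies in a cyclic quartic extension of $k$ if and only if $d$ is a sum of two squares in $k$ \cite[Theorem 2.2.5]{JLY02}.
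\item[(F2)] If $p=2$, the maximal pro-2 quotient of $\Gamma$ is a free pro-2 group \cite[II.2.2]{Ser97}. So every separable quadratic extension lies in cyclic extensions of degrees 4 and 8, and under $\Biq$ every finite 2-group with two generators is a quotient of $\Gamma$.
\end{itemize}

\begin{lem}\label{lem:fields}
Let $p\neq2$.
\begin{itemize}
\item[(i)] Suppose $i\in k$ and $\Sep_2$ holds. Choose a non-square $d\in k$, taking $d=i$ if $i$ is not a square. Then $k(d^{1/8})/k$ is cyclic of degree 8.
\item[(ii)] If $\Tow$ holds, then some quadratic extension $K$ of $k$ satisfies $\Cyc_4$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The polynomial $x^8-d$ is irreducible, since $d$ is not a square and $-4$ is one. If $i$ is a square, the extension is Kummer. Otherwise it is generated by a primitive 32nd root of unity, and its group lies in the cyclic group $\{a\in(\mathbb{Z}/32)^*:a\equiv1\bmod4\}$.

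(ii) If $i\in k$, take $K=k(\sqrt d)$ in (i). Otherwise take $K=k(i)$. If $K$ were quadratically closed, it would contain every tower of quadratic extensions of $k$, contrary to $\Tow$. So (i) applies to $K$.
\end{proof}

\section{Groups of Order Divisible by 3 or 5}

\begin{prop}\label{prop:odd}
For any field $k$, the members of $\mathcal{A}_k$ that are not 2-groups are given by rows 29--40 of Table~\ref{table:main}.
\end{prop}

\begin{proof}
Since $|W|=2^7\cdot3\cdot5$, we may assume by Sylow's theorem that $f\in G$ or $t\in G$.

The centralizer of $f$ in $W$ is $\gen{f}$. Thus $f\in G$ means that $f$ fixes $m$ and $\Lambda\subseteq\gen{f}$. Such a pair is compatible exactly when $\Gamma$ fixes $m$, that is, when $\phi\in k$. If $\Lambda=\gen{f}$, which can be arranged exactly under $\Cyc_5$, then $G=G_{37}$. If $\Lambda=1$, then $G=A\rtimes H_m$, and Lemma~\ref{lem:H} gives rows 38--40.

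The centralizer of $t$ is $\gen{t}\times\Delta$, where $\Delta=\gen{c_4,c_5,(45)}\cong D_4$. Thus $t\in G$ means that $t$ fixes $m$, so that $p\neq3$, and $\Lambda\subseteq\gen{t}\times\Delta$. The transposition $(45)$ exchanges the two points fixed by $t$. Hence the pair is compatible exactly when the induced map $\Gamma\to\gen{(45)}$ is the character of $k(\epsilon_3)/k$. There are three cases.

\medskip\noindent\emph{Case 1: $\Lambda\not\subseteq\Delta$.} Then $t\in\Lambda$, so $B$ centralizes $t$, and $B=\gen{t}$ by Lemma~\ref{lem:H}(i). We obtain $G_{29}$ if $\epsilon_3\notin k$ and $G_{30}$ if $\epsilon_3\in k$. Such a $\rho$ exists exactly under $\Cyc_3$, and it can then be chosen with values in $S_5$.

\medskip\noindent\emph{Case 2: $\Lambda\subseteq\Delta$ and $\epsilon_3\in k$.} Now $\rho$ is an arbitrary homomorphism to $\gen{c_4,c_5}$, and $G=A\rtimes B$, where $B$ is the pointwise stabilizer of $\Lambda$ in $H_m$. This gives the following groups, and hence the stated conditions.
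\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Lambda$ & $1$ & $\gen{c_{45}}$ & $\gen{c_4}$ or $\gen{c_5}$ & $\gen{c_4,c_5}$\\ \hline
$p\neq2$ & $G_{35}$ & $G_{35}$ & $G_{32}$ & $G_{32}$\\
$p=2$ & $G_{40}$ & $G_{35}$ & $G_{36}$ & $G_{32}$\\ \hline
\end{tabular}
\end{center}

\medskip\noindent\emph{Case 3: $\Lambda\subseteq\Delta$ and $\epsilon_3\notin k$.} Here $\overline\Lambda=\gen{(45)}$, whose centralizer in $H_m$ is $\gen{t,u}$, also when $p=2$. We have $A\rtimes\gen{t,(12),(45)}=\Sigma\times\Delta$ with $\Sigma=\gen{c_{12},t,(12)}\cong S_4$. So $G$ consists of the elements of $\Sigma\times C_\Delta(\Lambda)$ with even image in $S_5$. Up to conjugacy in $\Delta$, the possibilities are these.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\Lambda$ & $\gen{(45)}$ or $\gen{c_{45},(45)}$ & $\gen{c_4(45)}$ & $\Delta$\\ \hline
$C_\Delta(\Lambda)$ & $\gen{c_{45},(45)}$ & $\gen{c_4(45)}$ & $\gen{c_{45}}$\\
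$G$ & $G_{33}$ & $G_{34}$ & $G_{31}$\\ \hline
\end{tabular}
\end{center}
The group $\Lambda=\gen{(45)}$ always occurs. The group $\gen{c_4(45)}$ occurs exactly when $k(\epsilon_3)$ lies in a cyclic quartic extension, as Smith \cite{Smi23} observed for $p=0$. For $p\neq2$ this is equivalent to the solubility of $x^2+y^2=-3$ by (F1). For $p=2$ both statements hold, by (F2) and because $-3=1$.

If $\Lambda=\Delta$, then the fixed field of $\rho^{-1}\gen{c_4}$ shows that $\Dih$ holds. Conversely, the Galois closure of a field as in $\Dih$ has group $D_4$, and the subgroup fixing $k(\epsilon_3)$ is a four-group. We can identify this pair of groups with $\Delta\supset\gen{c_4,c_5}$ to obtain a compatible $\rho$ onto $\Delta$.
\end{proof}

\section{The 2-Groups}

\begin{prop}\label{prop:list}
If $G=\Aut(X)$ is a 2-group, then it is conjugate to one of $G_1,\dots,G_{28}$. The groups $G_1,\dots,G_{40}$ are pairwise non-conjugate.
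\end{prop}

\begin{proof}
If $B=1$, then $G=A_\pi$, and we get rows 1--7. Otherwise we may assume that $B$ is $\gen{s}$, $\gen{r}$ or $V$. Then $\overline\Lambda$ lies in $Z$, $\gen{r}$ or $V$, respectively. Up to the normalizer of $B$, this leaves exactly the partitions in rows 8--16, 17--21 and 22--28.

Fix $B$ and $\pi$. Up to conjugation by $A$, the subgroups with image $B$ and kernel $A_\pi$ are classified by $H^1(B,A/A_\pi)$. The group $B$ permutes the basis $c_1,\dots,c_4$ of $A$ freely, so the connecting map to $H^2(B,A_\pi)$ is an isomorphism. In other words, $G$ is determined by its extension class. If $A_\pi=A$ there is only one class.

If $B=\gen{b}$ is cyclic, the extension class is the $|B|$-th power of a lift of $b$, taken in $A_\pi^B$ modulo norms from $A_\pi$. For $b=s$ this quotient is represented by
\[
\begin{array}{ll}
1,\ c_5\quad\text{for }1234|5, &\qquad 1\quad\text{for }13|24|5,\\
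1,\ c_{12},\ c_{34},\ c_5\quad\text{for }12|34|5, &\qquad 1,\ c_{12}\quad\text{for }12|3|4|5.
\end{array}
\]
We have $(c_1s)^2=c_{12}$ and $(c_{13}s)^2=c_5$, and $s'$ exchanges $c_{12}$ with $c_{34}$. This gives rows 8--15. For $b=r$ the quotient is $\gen{c_5}$ for both $1234|5$ and $12|34|5$. Since $(c_1r)^4=c_5$, we get rows 17--20.

Let $B=V$. If $\pi=1234|5$, an extension of $V$ by $\gen{c_5}$ is determined by its squaring map. The normalizer $S_4$ permutes the involutions of $V$ arbitrarily, so only the number of them whose lifts have order 4 matters. This number is $0,2,1,3$ in rows 22--25. If $\pi=12|34|5$, Shapiro's lemma gives $H^2(V,A_\pi)=H^2(\gen{s},\F_2)$, which has order two. The two classes are rows 26 and 27.

Finally, the $S_5$-orbit of $(B,\pi)$ is a conjugacy invariant. Rows of the table that share this invariant contain non-isomorphic groups, except for rows 12 and 13. These are distinguished by whether some $c_j$ is a square in the group.
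\end{proof}

\begin{lem}\label{lem:cyclic}
If $G$ is $G_{11}$ or $G_{13}$ and $\Lambda$ is cyclic, then $H_m\cap Z=\gen{s}$.
\end{lem}

\begin{proof}
A generator $w$ of $\Lambda$ maps to $s\in H_m$, so $w\in G$. Since $A_\pi=\{a\,s(a):a\in A\}$, the element $w$ is conjugate under $A$ to $s$ or $c_{13}s$. The centralizer of either element maps onto $Z$, by \eqref{eq:wreath} in the second case. Hence $H_m\cap Z=B=\gen{s}$.
\end{proof}

\begin{prop}\label{prop:nec}
If $n\leq28$ and $G_n\in\mathcal{A}_k$, then $k$ satisfies the conditions in row $n$, apart possibly from the bound on $q$.
\end{prop}

\begin{proof}
Let $G=G_n$. A block of $\pi$ of size $e$ gives $\Sep_e$. In rows 8 and 9, the group $\overline\Lambda\subseteq Z$ is transitive and imprimitive on $\{1,2,3,4\}$, which gives $\Tow$.

In rows 12, 13 and 15, the group $\Lambda$ preserves $\{\pm1,\pm2\}$. On these symbols it commutes with the 4-cycle $g_1$ and does not preserve $\{\pm1\}$. So it acts on them through all of $\gen{g_1}$, which gives $\Cyc_4$.

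In rows 17--21 we have $\overline\Lambda\subseteq\gen{r}\subseteq H_m$. Hence $\Gamma$ fixes $m$, and $i\in k$. In rows 17--20 the 2-group $\overline\Lambda$ is non-trivial, which gives $\Sep_2$. In row 21 with $p=5$ we have $\Lambda\subseteq A^r=\gen{c_5}$, and $\Lambda\neq1$ because $B\neq H_m$. So $\Lambda=\gen{c_5}$ and $\Sep_2$ holds.

Rows 22--28 require $p=2$ by Lemma~\ref{lem:H}(ii). In rows 22--25 we have $\overline\Lambda=V$, which gives $\Biq$.

There remain rows 10, 11, 13 and 16 with $p=2$. Here $V\subseteq H_m$ but $s'\notin B$. In row 16 it follows that $\Lambda$ is a non-trivial subgroup of $A$, which gives $\Sep_2$. In rows 11 and 13 the 2-group $\Lambda$ is not cyclic by Lemma~\ref{lem:cyclic}, which gives $\Biq$. In row 10 we have $\overline\Lambda=\gen{s'}$, and $\Lambda$ commutes with $s$, so
\[ \Lambda\subseteq\Theta:=\gen{c_{12},c_{34},s'}\cong D_4. \]
If $\Lambda$ were abelian it would lie in $G$, and $s'$ would lie in $B$. Therefore $\Lambda=\Theta$, which gives $\Biq$.
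\end{proof}

\begin{prop}\label{prop:suff}
Let $n\leq28$, and suppose $k$ satisfies the conditions in row $n$. If $k$ is infinite, or if $17\leq n\leq21$, then $G_n\in\mathcal{A}_k$.
\end{prop}

\begin{proof}
For rows 17--21 take $m=(1,-1,i,-i,\infty)$, which is compatible with every homomorphism to $A\rtimes\gen{r}$. Under $\Sep_2$, Lemma~\ref{lem:fields}(i) lets us take
\[ \Lambda=\gen{r},\quad\gen{c_1r},\quad\gen{s},\quad\gen{c_{13}s}. \]
These give $G_{17},\dots,G_{20}$, because $H_m\cap Z=\gen{r}$. For $G_{21}$ take $\Lambda=1$ if $p\neq5$, and $\Lambda=\gen{c_5}$ if $p=5$.

Now let $k$ be infinite. For rows 1--7, the conditions provide $\rho:\Gamma\to S_5$ with orbit partition $\pi$, and Lemma~\ref{lem:generic} provides a compatible $m$ with $H_m=1$. For the other rows, choose $\rho$ with the following image $\Lambda$.
\begin{center}
\begin{tabular}{|c|c|c||c|c|}
\hline
$n$ & $p\neq2$ & $p=2$ & $n$ & $p=2$\\ \hline
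8 & see below & $\gen{r}$ & 22 & $V$\\
9 & see below & $\gen{c_1r}$ & 23 & $C_W(G_{23})$\\
10 & $\gen{s'}$ & $\Theta$ & 24 & $C_W(G_{24})$\\
11 & $\gen{s}$ & $\gen{(12),(34)}$ & 25 & $C_W(G_{25})$\\
12 & $\gen{c_1s}$ & $\gen{c_1s}$ & 26 & $\gen{s}$\\
13 & $\gen{g_1g_2}$ & $\gen{g_1,g_2}$ & 27 & $\gen{c_{13}s}$\\
14 & $\gen{(12)}$ & $\gen{(12)}$ & 28 & $1$\\
15 & $\gen{c_{25}(12)}$ & $\gen{c_{25}(12)}$ & &\\
16 & $1$ & $\gen{c_{12}}$ & &\\ \hline
\end{tabular}
\end{center}
In row 8 with $p\neq2$, let $\rho:\Gamma\to Z$ be the action on the embeddings of the quartic field given by $\Tow$. In row 9 with $p\neq2$, use the action on the eight $k$-embeddings of a cyclic quartic extension of the field $K$ of Lemma~\ref{lem:fields}(ii). It has values in the group \eqref{eq:wreath}.

In rows 23--25, the group $G_n$ is simply transitive on the eight symbols. Its centralizer in $S_8$ is therefore simply transitive and isomorphic to $G_n$. This centralizer commutes with $c_5$, so it equals $C_W(G_n)$. It has two generators and image $V$ in $S_5$. Thus, in every row, a surjection $\Gamma\to\Lambda$ exists by the hypothesis on $k$ and (F2).

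In each case $\overline\Lambda\subseteq Z$ has the required orbits, and $\Lambda$ commutes with $G_n$. Choose $m$ by Lemma~\ref{lem:generic}, with $H_m=\gen{s}$ or $V$. Then $G\supseteq G_n$ and $G\cap A=G_n\cap A$. So $G=G_n$, provided that $s'\notin B$ when $p=2$ and $8\leq n\leq16$. In rows 10, 12 and 16 this holds because $s'$ moves $c_{12}\in\Lambda$. In the other rows $s'$ does not centralize $\overline\Lambda$.
\end{proof}

\section{Finite Fields}

Let $k=\F_q$. The conditions $\Sep_n$, $\Cyc_n$ and $\Tow$ hold, and $\Biq$ fails. A homomorphism $\rho$ is given by the image $w=a\sigma$ of Frobenius, where $a\in A$ and $\sigma\in S_5$. Let $U_\sigma$ be the set of compatible points $m$. Every form of $\PP^1$ over $\F_q$ is trivial, so $U_\sigma$ is the set of tuples with $P_j^q=P_{\sigma(j)}$, modulo the free action of $\PGL_2(\F_q)$.

Let $J$ be the centralizer of $\sigma$ in $H_m$. By Proposition~\ref{prop:descent},
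\begin{equation}\label{eq:B}
B=\{h\in J: a\,h(a)=b\,\sigma(b)\text{ for some }b\in A\}.
\end{equation}
In particular $G=A_\pi\rtimes J$ when $a=1$. We also have
\begin{equation}\label{eq:special}
B=H_m\cap\gen{s}\qquad\text{when }w=c_1s,\ c_5(12)\text{ or }c_{25}(12).
\end{equation}
Indeed, an element of $B$ must fix $w^2=c_{12}$ in the first case, and must fix the index 5 in the other two by \eqref{eq:B}. So it lies in $\gen{(12),(34)}$, and it is not a transposition. Conversely, the three elements commute with $c_1s$, $s$ and $c_1s$, respectively.

\begin{prop}\label{prop:finite}
Let $k=\F_q$, and let $n\leq16$ or $22\leq n\leq28$. Then $G_n\in\mathcal{A}_k$ if and only if $k$ satisfies the conditions in row $n$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:nec} disposes of rows 22--25, of rows 26--28 for odd $q$, and of rows 10, 11 and 13 for even $q$. The blocks of $\pi$ are the cycles of $\sigma$, so we argue according to the cycle type.

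\medskip\noindent\emph{Case 1: $\sigma=f$, $t(45)$ or $t$ (rows 1, 3, 4).} The set $U_\sigma$ has $q^2+1$, $q^2-q$ or $q^2+q$ elements. We have $J=1$ unless $m$ is fixed by $f$ or $t$, which excludes at most two points. So $w=\sigma$ realizes the group, except for row 3 with $q=2$. In that case $U_\sigma$ consists of the two points fixed by $t$. An element of order 3 in $\gen{w}$ then lies in $G$, so $G_3$ does not occur.

\medskip\noindent\emph{Case 2: $\sigma=r$ (rows 2, 8, 9).} Take $P=(x,x^{q^2},x^q,x^{q^3},\infty)$ with $x\in\F_{q^4}\setminus\F_{q^2}$. Modulo the affine group of $\F_q$ there are $q^2+q$ such tuples. We have $s\in H_m$ exactly when $x+x^{q^2}\in\F_q$. This condition has $q^3$ solutions in $\F_{q^4}$. Of these, $q$ lie in $\F_{q^2}$ if $q$ is odd, and $q^2$ do if $q$ is even. So $s$ fixes $q+1$ or $q$ points of $U_\sigma$, respectively, while $r$ fixes at most two or none. Hence both $J=1$ and $J=\gen{s}$ occur. The first gives $G_2$. The second gives $G_8$ for $w=r$ and $G_9$ for $w=c_1r$.

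\medskip\noindent\emph{Case 3: $\sigma=s$ (rows 5, 10--13, 26, 27).} We need two closed points of degree two in $\PP^1_k$, so $q\geq3$.

Let $q$ be odd, and fix $\alpha\neq0$ with $\alpha^q=-\alpha$. Every point of $U_\sigma$ has the form
\[ (\alpha,-\alpha,x+y\alpha,x-y\alpha,\infty),\qquad x\in\F_q,\quad y\in\F_q^*,\quad(x,y)\neq(0,\pm1). \]
It is fixed by $s$ exactly when $x=0$, and by $r$ exactly when moreover $y^2=-1$. For $(x,y)=(1,-1)$ we have $J=\gen{s'}$. Then $w=s$ gives a conjugate of $G_{10}$, and $w=c_1s$ gives $G_5$ by \eqref{eq:special}.

Rows 11--13 need $x=0$, which is possible exactly when $q\geq5$. Then $w=c_1s$ gives $G_{12}$. If $q=5$, necessarily $y^2=-1$, and Lemma~\ref{lem:cyclic} excludes $G_{11}$ and $G_{13}$. If $q\geq7$, choose $y^4\neq1$. Then $J=\gen{s}$, and $w=s$ and $w=c_{13}s$ give $G_{11}$ and $G_{13}$.

Let $q\geq4$ be even. Fix $\alpha$ with $\alpha^q=\alpha+1$, and consider $(\alpha,\alpha+1,x+y\alpha,x+y+y\alpha,\infty)$ with $x,y\in\F_q$. If $y\notin\F_2$, then $s\notin H_m$, and $w=c_1s$ gives $G_5$. If $y=1$ and $x\notin\F_2$, then $J=V$, and $w=c_1s$, $s$, $c_{13}s$ give $G_{12}$, $G_{26}$, $G_{27}$.

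\medskip\noindent\emph{Case 4: $\sigma=(12)$ (rows 6, 14, 15).} Take $P=(x,x^q,0,1,\infty)$ with $x\in\F_{q^2}\setminus\F_q$. Then $s\in H_m$ exactly when $x+x^q=1$. This equation has $q$ solutions, at most one of which lies in $\F_q$. For any other solution, $w=c_5(12)$ and $w=c_{25}(12)$ give $G_{14}$ and $G_{15}$ by \eqref{eq:special}. If $q\geq3$, then $q^2-q>q$, so we can also arrange $s\notin H_m$. Then $w=c_5(12)$ gives $G_6$.

If $q=2$, then $H_m=\Alt_5$. Write $a=c_I$. Two indices $j,l\in\{3,4,5\}$ lie both inside or both outside $I$, and then $(12)(jl)\in B$ by \eqref{eq:B}. So $G_6$ does not occur.

\medskip\noindent\emph{Case 5: $\sigma=1$ (rows 7, 16, 28).} We need $q\geq4$. Here $w=c_I$ with $|I|\leq2$, and $B$ is the stabilizer of $I$ in $H_m$. If $q=4$, then $H_m=\Alt_5$, and $3$ divides $|B|$. If $q=5$, then $|H_m|=20$, and $B\neq1$. This proves that the bounds on $q$ are necessary.

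For odd $q\geq5$ take $m=(1,-1,x,-x,\infty)$ with $x\in\F_q\setminus\{0,\pm1\}$. For even $q\geq8$ take $m=(0,1,x,x+1,\infty)$ with $x\in\F_q$ outside $\F_4$. In the latter case $H_m=V$, and $w=1$ gives $G_{28}$. In both cases $s\in H_m\neq\Alt_5$, so $H_m$ does not contain both $(345)$ and $(125)$. Hence one of $w=c_{12}$ and $w=c_{34}$ has $B=\gen{s}$ and gives $G_{16}$.

Finally, let $q\geq7$. Then $U_\sigma$ has $(q-2)(q-3)\geq20$ points, and at most 12 are fixed by one of the six subgroups of order 5. For any other point we may assume that $H_m$ lies in $\gen{r}$, $V$ or $\gen{t,u}$. Then $w=c_{15}$ has $B=1$ and gives $G_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:odd}, \ref{prop:list}, \ref{prop:nec}, \ref{prop:suff} and \ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Mk}]
Let $q\geq4$. The groups in rows 1--16, 17--21 and 22--28 lie in $G_{16}$, $G_{21}$ and $G_{28}$, respectively. Also
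\[ G_{29},G_{31}\subset G_{33},\qquad G_{30},G_{32}\subset G_{35},\qquad G_{36}\subset G_{40},\qquad G_{37}\subset G_{38}. \]
So by Theorem~\ref{thm:main}, every member of $\mathcal{A}_k$ lies in a listed group whose condition holds. Conversely, by Lemma~\ref{lem:H}, each listed group other than $G_{33}$ and $G_{34}$ acts under its condition on a surface with $\Lambda=1$. Under their conditions, $G_{33}$ and $G_{34}$ belong to $\mathcal{A}_k$ if $\epsilon_3\notin k$, and they act through $G_{35}$ if $\epsilon_3\in k$.

Over $\F_2$, the rows that occur are 1, 2, 4, 8, 9, 14, 15, 29, 33 and 34. Over $\F_3$, they are 1--6, 8--10, 14 and 15. Now $G_{14}$ contains $G_1,\dots,G_6$ and $G_8$, while $G_{15}$ contains $G_9$. The groups $G_{14}$ and $G_{15}$ are conjugate to Sylow 2-subgroups of $G_{33}$ and $G_{34}$. Neither contains a conjugate of $G_{10}$, because $12|3|4|5$ refines neither $13|24|5$ nor $14|23|5$.
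\end{proof}

\section{Equations}

In this section $k$ is infinite and $p\neq2$. We construct surfaces with $k$-points in the rows where quasi-split surfaces were not used above. The model is that of E.~V.~Flynn \cite{Fly09} and Skorobogatov \cite{Sko10}, written over $k^s$.

\begin{lem}\label{lem:model}
Suppose $m$ is represented by vectors $v_1,\dots,v_5\in(k^s)^2$ with $\gamma(v_j)=v_{\bar\rho(\gamma)(j)}$. Then $X(m,\rho)$ is obtained by descent from
\[ Y=\{(x_1:\dots:x_5)\in\PP^4: x_j^2=Q(v_j)\text{ for some binary quadratic form }Q\}. \]
If $\rho(\gamma)=c_I\sigma$, then $\gamma$ sends $x$ to the point $x'$ with $x'_{\sigma(j)}=\pm\gamma(x_j)$, where the sign is negative exactly when $\sigma(j)\in I$.
\end{lem}

\begin{proof}
Any three of the values $Q(v_j)$ are independent, so $Y$ is a smooth intersection of two diagonal quadrics. It contains the line $C$ consisting of the points $(\ell(v_j))_j$, with $\ell$ a linear form. Let $\iota_j$ change the sign of $x_j$. The line $E_j=\iota_jC$ meets $C$ at the point where $\ell(v_j)=0$. Contracting the $E_j$ therefore identifies $Y$ with $X_P$. The line $\iota_j\iota_lC\neq C$ meets $E_j$ and $E_l$, so it is $L_{jl}$. Hence $\iota_j=c_j$, and the given semilinear action induces $\rho$ on the lines.
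\end{proof}

\begin{cor}\label{cor:point}
Let $\{\pm y_1,\dots,\pm y_4\}\subset k^s$ be a $\Gamma$-stable set of eight elements, and let $\rho:\Gamma\to A\rtimes S_4$ be the action on it. Put $m=(y_1^2,\dots,y_4^2,\infty)$. Then $X(m,\rho)$ has a $k$-point.
\end{cor}

\begin{proof}
Take $v_j=(y_j^2,1)$ for $j\leq4$ and $v_5=(1,0)$. The form $Q(x,y)=xy$ gives the $\Gamma$-fixed point $(y_1:y_2:y_3:y_4:0)$ of $Y$.
\end{proof}

In each example we assume the conditions of the relevant row.

\begin{example}[Rows 9, 12, 13, 15]\label{ex:four}
Let $K$ be the field of Lemma~\ref{lem:fields}(ii) in row 9, and let $K=k$ in the other rows. By (F1), some non-square $d\in K$ is a sum of two squares, so the conic $1+z^2=dv^2$ is $K$-rational. For a general $K$-point of it, put
\[ \theta=(1+z^2)^{-1/2},\qquad y_1=\sqrt{1+\theta},\qquad y_2=z\theta/y_1. \]
Then $y_2^2=1-\theta$. The function $y\mapsto z(y^2-1)/y$ is defined over $K$ and permutes $\pm y_1,\pm y_2$ as $g_1$. Since $\theta\notin K$, the group $\Gal(k^s/K)$ acts on these four elements through all of $\gen{g_1}$. Choose $y_3$ and $y_4$ as follows.
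\begin{itemize}
\item[-] Row 12: $y_3,y_4=a\pm b\theta$, where $a,b\in k$ and $a^2+b^2\theta^2=1$. Then $\Lambda=\gen{c_1s}$.
\item[-] Row 15: $y_3=a\theta$ and $y_4=b\theta$, where $a,b\in k$ and $a^2+b^2=(1+z)^2+(1-z)^2$. Then $\Lambda=\gen{g_1c_{34}}=\gen{c_{25}(12)}$.
\item[-] Rows 13 and 9: repeat the construction of $y_1,y_2$ with $z'$ in place of $z$. In row 13, $z'$ comes from a second point of the conic. In row 9, $z'$ is the conjugate of $z$ over $k$. Then $\Lambda$ commutes with $g_1g_2$, and $\pi$ is $12|34|5$ or $1234|5$, respectively.
\end{itemize}
In every case $m=(1+\theta,1-\theta,1+\eta,1-\eta,\infty)$ for some $\eta$. The ratio $\eta/\theta$ takes infinitely many values, because the conics in $(a,b)$ are $k$-rational and the pairs $(z,z')$ are Zariski dense in the plane. For all but finitely many values, the five points are distinct and $H_m=\gen{s}$. A general choice therefore gives $G=G_n$, and Corollary~\ref{cor:point} gives a $k$-point.
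\end{example}

\begin{example}[Rows 18, 20, 21]\label{ex:eight}
Take $d$ as in Lemma~\ref{lem:fields}(i). Apply Corollary~\ref{cor:point} to the roots of $y^8=d$ or of $y^8=d^2$, numbered so that $m=(1,-1,i,-i,\infty)$ in $U$. In the first case $\Lambda$ is cyclic of order 8 with image $\gen{r}$, so $G=\Lambda$ is conjugate to $G_{18}$. In the second case every root generates the cyclic quartic field $k(d^{1/4})$. So $\Lambda$ is generated by a lift of $s$ with square $c_5$. Such a lift is conjugate under $A$ to $c_{13}s$, and we obtain $G_{20}$.

In row 21 with $p=5$ we have $\Lambda=\gen{c_5}$, and $C\cap E_5$ is a $k$-point.
\end{example}

\begin{example}[Rows 31, 32, 34]\label{ex:three}
Here $\Lambda\subseteq\Delta$. In Lemma~\ref{lem:model} take the vectors $(0,1)$, $(1,1)$, $(1,0)$, $(-\omega,1)$ and $(-\omega^2,1)$. The form $x^2-xy+y^2$ gives the $\Gamma$-fixed point $(1:1:1:0:0)$.
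\end{example}

\section{Rationality}

We rely on two standard results, both valid over any field. A del Pezzo surface of degree at least 5 with a $k$-point is $k$-rational \cite[Theorem 2.1]{VA13}. If a del Pezzo surface $X$ is stably $k$-rational, then $H^1(\Lambda',\Pic\overline{X})=0$ for every subgroup $\Lambda'$ of $\Lambda$ (see \cite{Man86} and \cite[Section 2.A]{CTS87}).

\begin{prop}\label{prop:irrational}
If $\Aut(X)=G_n$ and condition (iii) of Theorem~\ref{thm:rat} fails, then $X$ is not stably $k$-rational.
\end{prop}

\begin{proof}
We first show that $\Lambda$ contains $c_4$, $c_5$ or $c_4(45)$. For rows 31, 32, 34 and 36 this can be read from the tables in Section 3. For $(n,p)=(10,2)$ and $(21,5)$, the proof of Proposition~\ref{prop:nec} gives $\Lambda=\Theta$ and $\Lambda=\gen{c_5}$, and both contain $c_5$.

In all the remaining rows $c_{13}s\in G$, so $\Lambda$ lies in the group \eqref{eq:wreath}. Moreover, some element of $\overline\Lambda$ sends 1 to 2, and some element sends 3 to 4. Their lifts to $\Lambda$ have the form $g_1^ag_2^b$, with $a$ odd for the first and $b$ odd for the second. One of the two lifts, or their product, has both exponents odd. Its square is $c_5$.

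Now let $w\in\Lambda$ be $c_4$, $c_5$ or $c_4(45)$. Then $w$ has even order and negates both $\alpha=E_1-E_2$ and $\beta=E_2-E_3$. So $\alpha$ is killed by the norm of $\gen{w}$. If $\alpha=F-wF$ with $F\in\Pic\overline{X}$, then $1=\alpha\cdot\beta=2F\cdot\beta$, which is impossible. Hence $H^1(\gen{w},\Pic\overline{X})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Start with the surface realizing $G_n$ in Sections 3--5. In Section 3, choose $\Lambda\subseteq S_5$ whenever this is possible. We first arrange that $X(k)\neq\emptyset$.

If $k$ is finite, this holds by the Chevalley--Warning theorem. If $p=2$, we use the theorem of Dolgachev and Duncan \cite{DD18} that a quartic del Pezzo surface over a perfect field of characteristic 2 has a rational point. It shows that $X$ has a point over $k'=k^{1/2^e}$ for some $e$. This purely inseparable base change preserves $\Lambda$ and $H_m$, and hence $G$. Transporting $X_{k'}$ along a field isomorphism $k'\cong k$ gives the desired surface. If $k$ is infinite and $p\neq2$, then either $X$ contains a line over $k$, or the row is covered by Examples~\ref{ex:four}--\ref{ex:three}.

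Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:irrational}. Assume (iii). For the surface just obtained, either $\Lambda\subseteq S_5$ fixes $C$, or $\Lambda$ is generated by one of the following elements.
\begin{center}
\begin{tabular}{|c|c|}
\hline
\textbf{Generator} & \textbf{An orbit of disjoint lines}\\ \hline
$c_{jl}$ & $C,\ L_{jl}$\\
$c_5(12)$ & $E_1,\ L_{25}$\\
$c_{25}(12)$ & $C,\ L_{25},\ L_{12},\ L_{15}$\\
$c_1s$ & $E_3,\ L_{14},\ L_{45},\ L_{24}$\\ \hline
\end{tabular}
\end{center}
In every case we can contract a Galois orbit of lines. The result is a del Pezzo surface of degree at least 5 with a $k$-point, so $X$ is $k$-rational.
\end{proof}

\end{document}
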